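\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\lm}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\n}{{\bf n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
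\numberwithin{equation}{section}

\begin{document}

\title[Rees' theorem for arbitrary families of ideals]{Rees' theorem for arbitrary families of ideals and the order of the conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_n\subset I_n$ be any two sequences of ideals with $\lm(I_n/J_n)<\infty$ in any Noetherian local ring $(R,\mm)$ of dimension $d>0$. We prove that $\lm(I_n/J_n)=o(n^d)$ if and only if the conductors $J_n:I_n$ have order $o(n)$ and a tail condition holds. The tail condition is automatic under the usual assumption $I_n\cap\mm^{cn}=J_n\cap\mm^{cn}$. The theorem follows from upper and lower bounds, with optimal exponents, for a single pair of ideals. For graded families, not necessarily Noetherian or $\mm$-primary, we deduce a valuative criterion, and we show that it is valid exactly in the rings whose completion has nilradical of dimension less than $d$. This answers questions of Sarkar. In these rings, and under the usual assumption, we also prove the sharp inequality $\lm(R/(J_n:I_n))\le\lm(I_n/J_n)+o(n^d)$ for graded families.
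\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mm)$ be a Noetherian local ring of dimension $d>0$, with completion $\hat R$. We write $\lm$ for length, $e(\fa)$ for the multiplicity of an $\mm$-primary ideal $\fa$, and $\Nil(\hat R)$ for the nilradical of $\hat R$. We put $e(\fa)=0$ if $\fa=R$. Rees \cite{R61} discovered that in a formally equidimensional ring, multiplicity detects reductions of $\mm$-primary ideals. Using the work of Amao \cite{Am} on the function $\lm(I^n/J^n)$, he later removed the assumption that the ideals are $\mm$-primary.

\begin{theorem}[{Rees, \cite[Theorem 2.1]{R85}}]
Let $R$ be formally equidimensional and let $J\subset I$ be ideals with $\lm(I/J)<\infty$. Then $\lm(I^n/J^n)=o(n^d)$ if and only if $J$ is a reduction of $I$.
\end{theorem}

A sequence of ideals $\I=\{I_n\}_{n\ge0}$ is a \emph{graded family} if $I_0=R$ and $I_mI_n\subset I_{m+n}$ for all $m,n$. It is a \emph{filtration} if it is also descending. For graded families $\J\subset\I$, we call $\I$ \emph{integral} over $\J$ if $\bigoplus I_n$ is integral over $\bigoplus J_n$. The lengths $\lm(I_n/J_n)$ are usually studied under the following assumption of Cutkosky \cite[Theorem 6.1]{C14}, which holds for the powers of two ideals as above by \cite{Sw}:
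\begin{equation}\tag{L}\label{L}
\text{there is $c\in\ZZ_+$ such that $I_n\cap\mm^{cn}=J_n\cap\mm^{cn}$ for all $n$.}
\end{equation}
Sarkar extended one direction of Rees' theorem to this setting. Her statement is phrased for products of filtrations, and its content is the following.

\begin{theorem}[{Sarkar, \cite[Theorem 2.5]{Sa}}]\label{sarkar}
Let $R$ be analytically irreducible and let $\J\subset\I$ be filtrations satisfying \eqref{L}. If $\I$ is integral over $\J$, then $\lm(I_n/J_n)=o(n^d)$.
\end{theorem}

She showed that the converse fails \cite[Example 2.7]{Sa}. She asked whether the theorem is true in analytically unramified rings, and what happens for multigraded filtrations \cite[Questions 2.6 and 2.8]{Sa}.

More is known for $\mm$-primary ideals. Let $\PP$ be the set of primes $P$ of $\hat R$ with $\dim\hat R/P=d$. Let $\V$ be the set of divisorial valuations of the domains $\hat R/P$, $P\in\PP$, centered at the maximal ideal. A valuation of $\hat R/P$ takes the value $\infty$ on $P$. For a graded family $\I$ and $v\in\V$, put $v(\I)=\inf_{n\geq1}v(I_n)/n$. The $\mm$-primary case of Theorem \ref{sarkar} holds whenever $\dim\Nil(\hat R)<d$, by \cite[Theorem 6.9]{CSS}. Blum, Liu and Qi found the correct converse for $\mm$-primary filtrations of analytically irreducible rings, and Cutkosky recently generalized their result.

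\begin{theorem}[{\cite[Theorem 1.4]{BLQ}, \cite[Theorem 1.12]{C26}}]\label{blq}
Let $\J\subset\I$ be graded families with $I_n$ and $J_n$ $\mm$-primary for $n\geq1$. Then $\lim e(I_n)/n^d=\lim e(J_n)/n^d$ if and only if $v(\I)=v(\J)$ for all $v\in\V$.
\end{theorem}

If $\dim\Nil(\hat R)<d$, then $\lim e(I_n)/n^d=d!\lim\lm(R/I_n)/n^d$ for such families (see \cite{C14} and \cite[Theorems 1.1 and 1.2]{C26}). In that case Theorem \ref{blq} is a statement about lengths. In other rings it gives no criterion for $\lm(I_n/J_n)=o(n^d)$.

We give a criterion that needs no hypothesis on the ring and no multiplicative structure on the ideals. For an ideal $\fa$ of $R$ define
$$\ord_P(\fa)=\sup\{j\mid \fa\hat R\subset\mm^j\hat R+P\},\qquad \omega(\fa)=\max_{P\in\PP}\ord_P(\fa),$$
and use the same notation for elements. If $R$ is analytically irreducible, $\omega$ is the $\mm$-adic order. We replace \eqref{L} by the \emph{tail condition}
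\begin{equation}\tag{T}\label{T}
\lim_{c\to\infty}\ \limsup_{n\to\infty}\ \frac{\lm\big((I_n\cap\mm^{cn})/(J_n\cap\mm^{cn})\big)}{n^d}=0 .
\end{equation}
It follows from \eqref{L}, and it also follows from $\lm(I_n/J_n)=o(n^d)$. So it is the weakest possible substitute for \eqref{L}.

\begin{theorem}[= Theorem \ref{main}]
Let $R$ be any Noetherian local ring of dimension $d>0$, and let $J_n\subset I_n$ be any ideals with $\lm(I_n/J_n)<\infty$. Then $\lm(I_n/J_n)=o(n^d)$ if and only if \eqref{T} holds and there are elements $g_n\in R$ with
$$g_nI_n\subset J_n\quad\text{and}\quad\omega(g_n)=o(n).$$
The existence of the $g_n$ can be replaced by either of the conditions $e(J_n:I_n)=o(n^d)$ and $\lm(R/(J_n:I_n))=o(n^d)$.
\end{theorem}

In a domain, a nonzero ideal $J$ is a reduction of $I$ exactly when one nonzero element multiplies $I^n$ into $J^n$ for all $n$. Thus, in passing from powers to arbitrary sequences, one only has to let the order of the multiplier grow sublinearly. The model for this is the description of tight closure by multipliers of small order, due to Hochster and Huneke \cite{HH}. A fixed multiplier is used to prove vanishing for a particular pair of families in \cite[Section 3]{C26b}. Our theorem comes from an estimate for one pair of ideals.

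\begin{theorem}[= Theorem \ref{effective}]
There is a constant $C$, depending only on $R$, such that for all $N\ge1$ and all ideals $J\subset I$ with $I\cap\mm^N\subset J$,
$$\frac{\omega(J:I)^d}{2^d\,d!\,e(\mm)}\ \le\ \lm(I/J)\ \le\ C\,\omega(J:I)\,N^{d-1}.$$
\end{theorem}

The exponents on both sides are optimal (Example \ref{exponents}). We do not determine the best constants. The lower bound is related to commuting matrices. For algebras over a field, a bound for $\lm(R/\ann M)$ that is linear in $\lm(M)$ is a recent theorem of Li, Luo, Song and Zeng \cite{LLSZ}; see also \cite{LSZ}. We need such a bound in every local ring. We obtain it from a module version of the maximal rank argument of Flanders \cite{Fl}.

For graded families, multipliers let us pass from Theorem \ref{blq} to ideals that are not $\mm$-primary, and from domains to general rings.

\begin{theorem}[= Theorem \ref{valuative}]
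Suppose $\dim\Nil(\hat R)<d$. Let $\J\subset\I$ be graded families with $\lm(I_n/J_n)<\infty$ for all $n$. Then $\lm(I_n/J_n)=o(n^d)$ if and only if \eqref{T} holds and $v(\I)=v(\J)$ for all $v\in\V$. The last condition is satisfied when $\I$ is integral over $\J$.

If $\dim\Nil(\hat R)=d$, then both this criterion and the conclusion of Theorem \ref{sarkar} fail in $R$.
\end{theorem}

In particular, \cite[Question 2.6]{Sa} has a positive answer. The multigraded question is answered in Corollary \ref{multi} and Examples \ref{tail} and \ref{bigraded}. Finally, for graded families we find the best constant in the comparison between $I_n/J_n$ and its conductor.

\begin{theorem}[= Theorem \ref{sharp}]
Suppose $\dim\Nil(\hat R)<d$. Let $\J$ be a graded family and let $I_n\supset J_n$ be ideals satisfying \eqref{L}. Then
$$\lm(R/(J_n:I_n))\le\lm(I_n/J_n)+o(n^d).$$
\end{theorem}

Equality holds when $I_n=R$, and the inequality fails for arbitrary sequences (Example \ref{schur}).

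\section{Rees' theorem for sequences of ideals}

In this section $R$ is an arbitrary Noetherian local ring of dimension $d>0$. We first bound the length of a quotient from above by the order of a multiplier. We then show that a module of small length has a large annihilator.

We use three classical facts about a complete local domain $(D,\nn)$ of dimension $d$.
\begin{enumerate}
\item[(F1)] There is $a\in\NN$ such that $\ov{\nn^{j+a}}\subset\nn^j$ for all $j\ge0$ \cite[Theorem 9.1.2]{HS}.
\item[(F2)] The Rees valuations $w_1,\dots,w_r$ of $\nn$ are divisorial, and $f\in\ov{\nn^j}$ if and only if $w_i(f)\ge jw_i(\nn)$ for all $i$ \cite[Chapter 10]{HS}.
\item[(F3)] (Izumi, Rees) If $v,w$ are divisorial valuations centered at $\nn$, then $v\le Cw$ on $D$ for some constant $C$ \cite{R89}, \cite{HuS}.
\end{enumerate}
Divisorial valuations are taken with value group $\ZZ$, and $\ord$ denotes the $\nn$-adic order.

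\begin{lemma}\label{izumi}
Let $(D,\nn)$ be a complete local domain of dimension $d>0$.
\begin{enumerate}
\item For each divisorial valuation $v$ centered at $\nn$ there is $C_v\in\ZZ_+$ such that $\ord(g)\le v(g)\le C_v\ord(g)$ for all $g\in D$.
\item There is $C$ such that $\ord(fg)\le C(\ord f+\ord g)$ for all $f,g\in D$.
\item There is $C$ such that $\lm(D/(gD+\nn^N))\le C\ord(g)N^{d-1}$ for all $g\in D$ and $N\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) are trivial when $g$ is zero or a unit, so in proving them we take $0\ne g\in\nn$.

(1) The first inequality is clear. By (F1), $g\notin\ov{\nn^{\ord(g)+1+a}}$. By (F2), for some $i$ we have
$$w_i(g)<(\ord(g)+1+a)\,w_i(\nn)\le(a+2)\,w_i(\nn)\ord(g).$$
Now compare $v$ with each of the finitely many $w_i$ by (F3).

(2) This follows from (1), since $v(fg)=v(f)+v(g)$.

(3) Put $s=\ord(g)\max_iC_{w_i}$. If $fg\in\nn^N$, then $w_i(f)\ge Nw_i(\nn)-s\ge(N-s)w_i(\nn)$ for all $i$. Hence $\nn^N:g\subset\nn^{N-s-a}$ by (F1) and (F2), where $\nn^j=D$ for $j\le0$. The kernel and the cokernel of multiplication by $g$ on $D/\nn^N$ have the same length. Choose $C'$ with $\lm(\nn^j/\nn^{j+1})\le C'(j+1)^{d-1}$ for all $j\ge0$. Then
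$$\lm(D/(gD+\nn^N))\le\lm(\nn^{N-s-a}/\nn^N)\le C'(s+a)N^{d-1}.$$
Since $\ord(g)\geq1$, the number $s+a$ is at most a constant multiple of $\ord(g)$.
\end{proof}

\begin{lemma}\label{upper}
There is a constant $C$, depending only on $R$, with the following properties.
\begin{enumerate}
\item Every ideal $\fa$ with $\omega(\fa)<\infty$ contains an element $g$ with $\omega(g)\le C\omega(\fa)$.
\item If $J\subset I$ are ideals, $N\ge1$ and $gI\subset J+\mm^N$, then
$$\lm\big((I+\mm^N)/(J+\mm^N)\big)\le C\,\omega(g)N^{d-1}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\fa\neq R$, so that $\omega(\fa)\ge1$. For each $P\in\PP$ fix, independently of $\fa$, an element $z_P\in\hat R\setminus P$ lying in all the other members of $\PP$. Choose $g_P\in\fa$ with $\ord_P(g_P)=\ord_P(\fa)$. The element $g=\sum_Pz_Pg_P$ is congruent to $z_Pg_P$ modulo $P$. Hence $\omega(g)\le C\omega(\fa)$ by Lemma \ref{izumi}(2). Replace each $z_P$ by an element of $R$ congruent to it modulo $\mm^{\omega(g)+1}\hat R$. This does not change $\omega(g)$, and now $g\in\fa$.

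(2) We may assume that $g$ is not a unit, so that $\omega(g)\ge1$. The module in question is contained in $(0:_Ag)$, where $A=R/(J+\mm^N)$, and
$$\lm(0:_Ag)=\lm(A/gA)\le\lm(R/(gR+\mm^N)).$$
Fix a prime filtration of $\hat R$, with factors $\hat R/Q_i$. By right exactness of the tensor product, the last length is at most $\sum_i\lm(\hat R/(Q_i+g\hat R+\mm^N\hat R))$. Lemma \ref{izumi}(3) bounds the terms with $Q_i\in\PP$. In the remaining terms $\dim\hat R/Q_i<d$, so they are $O(N^{d-1})$ uniformly in $g$.
\end{proof}

Write $R(X_1,\dots,X_s)$ for the localization of $R[X_1,\dots,X_s]$ at the extension of $\mm$. Passing to this ring preserves the dimension, the embedding dimension $\mu(\mm)$, lengths, multiplicities and annihilators of finitely generated modules.

\begin{lemma}\label{generic}
Let $M$ be an $R$-module of finite length. After a base change to some $R(X_1,\dots,X_s)$, there is $f\in M$ such that $\fa=\ann(f)$ satisfies $\fa^2M=0$.
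\end{lemma}

\begin{proof}
The cyclic submodules of all the modules $M\otimes R(X_1,\dots,X_s)$ have length at most $\lm(M)$. Choose $s$ and $f$ for which this length is largest, and rename the extended ring and module $R$ and $M$. Let $\fa=\ann(f)$ and $g\in M$. It is enough to prove that $\fa g\subset Rf$, because then $\fa^2g\subset\fa f=0$.

Let $X$ be a new variable. Put $T=R[X]_{(\mm,X)}$, $\mathfrak p=\mm T$ and $E=M\otimes_RT$. Then $T_{\mathfrak p}=R(X)$, and $T/\mathfrak p$ is a discrete valuation ring with uniformizer $X$. The module $E$ has a finite filtration with factors $T/\mathfrak p$. So it is supported on $V(\mathfrak p)$, and $X$ is a nonzerodivisor on it. Set
$$h=f+Xg,\qquad F=\{u\in E\mid X^ju\in Th\text{ for some }j\ge0\}.$$
We have $F\cap XE=XF$, so $F/XF$ embeds in $E/XE=M$. The image contains $f$, which is the image of $h$. It also contains $ag$ for every $a\in\fa$, since $X(ag)=ah$.

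As $X$ is a nonzerodivisor on $F$, the associativity formula for multiplicities gives $\lm(F/XF)=\lm_{T_{\mathfrak p}}(F_{\mathfrak p})$. Moreover $F_{\mathfrak p}=R(X)h$, because $X\notin\mathfrak p$. By the choice of $f$,
$$\lm(Rf+\fa g)\le\lm(F/XF)=\lm_{R(X)}(R(X)h)\le\lm(Rf).$$
Therefore $\fa g\subset Rf$.
\end{proof}

We shall also use Lech's inequality \cite{Le}, which states that $e(\fa)\le d!\,e(\mm)\lm(R/\fa)$ for every $\mm$-primary ideal $\fa$.

\begin{theorem}\label{effective}
Let $J\subset I$ be ideals of $R$ with $\lm(I/J)<\infty$, and let $\fc=J:I$.
\begin{enumerate}
\item We have $\omega(\fc)^d\le e(\fc)\le2^d\,d!\,e(\mm)\,\lm(I/J)$ and $\lm(R/\fc)\le2^{\mu(\mm)}\lm(I/J)$.
\item If $N\ge1$ and $I\cap\mm^N\subset J$, then $\lm(I/J)\le C\,\omega(\fc)N^{d-1}$, where $C$ depends only on $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $I\ne J$, so that $\fc$ is $\mm$-primary.

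(1) Choose $P\in\PP$ with $\ord_P(\fc)=\omega(\fc)$ and let $D=\hat R/P$. Then
$$e(\fc)\ge e(\fc D)\ge e(\mm^{\omega(\fc)}D)\ge\omega(\fc)^d.$$
For the other inequalities we may make the base change of Lemma \ref{generic} for $M=I/J$. We obtain an $\mm$-primary ideal $\fa$ with $\fa^2\subset\fc$ and $\lm(R/\fa)\le\lm(I/J)$. By Lech's inequality,
$$e(\fc)\le e(\fa^2)=2^de(\fa)\le2^d\,d!\,e(\mm)\,\lm(I/J).$$

It remains to show that $\lm(R/\fa^2)\le2^\mu\lm(R/\fa)$, where $\mu=\mu(\mm)$. Write $\gr_\mm(R)$ as a graded quotient of a polynomial ring $S$ in $\mu$ variables over $R/\mm$, and fix a monomial order on $S$. For an $\mm$-primary ideal $\fb$, take the preimage in $S$ of its ideal of initial forms, and let $\fb^*$ be the initial monomial ideal of that preimage. Then $\lm(S/\fb^*)=\lm(R/\fb)$ and $(\fa^*)^2\subset(\fa^2)^*$. The squares of the monomials in $\fa^*$ generate an ideal of colength $2^\mu\lm(S/\fa^*)$. This ideal lies in $(\fa^2)^*$, which gives the claim.

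(2) For every $N$ there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\frac{I\cap\mm^N}{J\cap\mm^N}\longrightarrow\frac IJ\longrightarrow\frac{I+\mm^N}{J+\mm^N}\longrightarrow0 .
\end{equation}
Its first term is zero by assumption. Choose $g\in\fc$ by Lemma \ref{upper}(1) and apply Lemma \ref{upper}(2).
\end{proof}

\begin{example}\label{exponents}
Let $R$ be regular and $1\le s\le N$. The pairs $\mm^s\subset R$ and $\mm^N\subset\mm^{N-s}$ both satisfy $I\cap\mm^N\subset J$, and both have conductor $\mm^s$. Their lengths are
$$\binom{s+d-1}{d}\qquad\text{and}\qquad\binom{N+d-1}{d}-\binom{N-s+d-1}{d}.$$
Up to factors depending only on $d$, these are $s^d$ and $sN^{d-1}$. So both bounds for $\lm(I/J)$ in terms of $\omega(\fc)$ have the right order of magnitude for all $s$ and $N$.
\end{example}

\begin{theorem}\label{main}
Let $J_n\subset I_n$, $n\ge1$, be ideals of $R$ with $\lm(I_n/J_n)<\infty$, and let $\fc_n=J_n:I_n$. The following are equivalent.
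\begin{enumerate}
\item $\lm(I_n/J_n)=o(n^d)$.
\item \eqref{T} holds and $\lm(R/\fc_n)=o(n^d)$.
\item \eqref{T} holds and $e(\fc_n)=o(n^d)$.
\item \eqref{T} holds and $\omega(\fc_n)=o(n)$.
\item \eqref{T} holds and there are $g_n\in R$ with $g_nI_n\subset J_n$ and $\omega(g_n)=o(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Then \eqref{T} holds by \eqref{seq}, and $\lm(R/\fc_n)=o(n^d)$ by Theorem \ref{effective}(1). This is (2). Lech's inequality gives (2)$\Rightarrow$(3), the inequality $\omega(\fc_n)^d\le e(\fc_n)$ gives (3)$\Rightarrow$(4), and Lemma \ref{upper}(1) gives (4)$\Rightarrow$(5).

Assume (5) and fix $c\in\ZZ_+$. By Lemma \ref{upper}(2),
$$\lm\big((I_n+\mm^{cn})/(J_n+\mm^{cn})\big)\le C\,\omega(g_n)(cn)^{d-1}=o(n^d).$$
So \eqref{seq} yields
$$\limsup_{n\to\infty}\frac{\lm(I_n/J_n)}{n^d}=\limsup_{n\to\infty}\frac{\lm\big((I_n\cap\mm^{cn})/(J_n\cap\mm^{cn})\big)}{n^d}.$$
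Letting $c\to\infty$ and using \eqref{T}, we get (1).
\end{proof}

\section{Rees' theorem for graded families}

In this section we express the condition on conductors in terms of valuations, and we answer the questions in \cite{Sa}. The main step is to construct multipliers from valuative inequalities.

\begin{proposition}\label{multiplier}
Suppose $\dim\Nil(\hat R)<d$. Let $\J$ be a graded family, and let $K_n$, $n\ge1$, be ideals such that
\begin{enumerate}
\item[(i)] $v(K_n)\ge n\,v(\J)$ for all $v\in\V$;
\item[(ii)] if $P\in\PP$ and $J_n\hat R\subset P$, then $K_n\hat R\subset P$.
\end{enumerate}
Then for every $c\in\ZZ_+$ there are $g_n\in R$ with $g_nK_n\subset J_n+\mm^{cn}$ and $\omega(g_n)=o(n)$.
\end{proposition}

\begin{proof}
\emph{Step 1: $R$ is a complete domain.} We must show that the ideals $(J_n+\mm^{cn}):K_n$ have order $o(n)$. If $J_n=0$, then $K_n=0$ by (ii) and this ideal is $R$. So only the indices in the semigroup $\Sigma=\{n\ge1\mid J_n\ne0\}$ matter, and we may assume $\Sigma\neq\emptyset$.

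Let $p=\gcd\Sigma$. Choose a positive multiple $n_0$ of $p$ such that $\Sigma$ contains all multiples of $p$ that are at least $n_0$. Choose a nonzero $h\in\mm$ that lies in $J_i$ for all multiples $i$ of $p$ in $[n_0,2n_0)$. Every multiple $i\ge n_0$ of $p$ is a sum of at most $i$ such numbers. Hence
\begin{equation}\label{h}
h^i\in J_i\quad\text{whenever $p\mid i$ and $i\ge n_0$.}
\end{equation}

Fix $b\in\ZZ_+$. Put $L_0=\tilde L_0=R$ and, for $n\geq1$,
$$L_n=\mm\sum_{j=0}^nJ_{n-j}\mm^{bj},\qquad\tilde L_n=\{f\in\mm\mid v(f)\ge n\,v(\LL)\text{ for all }v\in\V\},$$
where $\LL=\{L_n\}$. Then $\LL\subset\tilde\LL$ are graded families of $\mm$-primary ideals, and $v(\LL)=v(\tilde\LL)$ for all $v\in\V$. By Theorem \ref{blq} and the formula stated after it, $\lm(\tilde L_n/L_n)=o(n^d)$. By Theorem \ref{main} there are $u_n\in R$ with
$$u_n\tilde L_n\subset L_n\quad\text{and}\quad\ord(u_n)=o(n).$$

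Since $\mm J_k^m\subset L_{km}$ for all $k,m\ge1$, we have $v(\LL)\le v(\J)$ for all $v\in\V$. Let $n\in\Sigma$ with $n>n_0$. By (i), $hK_n\subset\tilde L_{n-n_0}$, and therefore
$$u_{n-n_0}hK_n\subset\sum_{j=0}^{n-n_0}J_{n-n_0-j}\,\mm^{bj}.$$
Put $q=\lceil cn/b\rceil$. The summands with $j\ge q$ lie in $\mm^{cn}$. A summand with $j<q$ is zero unless $p\mid j$. If $p\mid j$, then $h^{n_0+q}\in J_{n_0+j}$ by \eqref{h}, so $h^{n_0+q}$ multiplies the summand into $J_n$. Thus
$$u_{n-n_0}h^{n_0+q+1}\in(J_n+\mm^{cn}):K_n .$$
Fix $w\in\V$. By Lemma \ref{izumi}(1), this element has order at most $C_w\ord(u_{n-n_0})+(n_0+q+1)w(h)$. Consequently
$$\limsup_{n\to\infty}\frac{\ord\big((J_n+\mm^{cn}):K_n\big)}{n}\le\frac{c\,w(h)}{b}.$$
Neither $h$ nor $w$ depends on $b$. Letting $b\to\infty$ completes this case.

\emph{Step 2: the general case.} Applying Step 1 to $\hat R/P$ for each $P\in\PP$, we find $g_{P,n}\in\hat R$ with
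$$g_{P,n}K_n\subset(J_n+\mm^{cn})\hat R+P\quad\text{and}\quad\ord_P(g_{P,n})=o(n).$$
Since $\dim\Nil(\hat R)<d$, we have $P\hat R_P=\Nil(\hat R)_P=0$. So there is $z_P\in\hat R\setminus P$ with $z_PP=0$. This element lies in every other member of $\PP$. Put $g_n=\sum_Pz_Pg_{P,n}$. Then $g_nK_n\subset(J_n+\mm^{cn})\hat R$. By Lemma \ref{izumi}(2), $\ord_P(g_n)=\ord_P(z_Pg_{P,n})=o(n)$ for all $P\in\PP$. Finally, replace $g_n$ by an element of $R$ congruent to it modulo a sufficiently high power of $\mm\hat R$, and contract to $R$.
\end{proof}

\begin{theorem}\label{valuative}
Let $\J\subset\I$ be graded families with $\lm(I_n/J_n)<\infty$ for all $n$.
\begin{enumerate}
\item If $\lm(I_n/J_n)=o(n^d)$, then \eqref{T} holds and $v(\I)=v(\J)$ for all $v\in\V$.
\item If $\dim\Nil(\hat R)<d$, the converse of $(1)$ holds.
\item If $\I$ is integral over $\J$, then $v(\I)=v(\J)$ for all $v\in\V$.
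\end{enumerate}
If $\dim\Nil(\hat R)=d$, there are $\mm$-primary filtrations $\J\subset\I$ satisfying \eqref{L} such that $\I$ is integral over $\J$ and $\lim\lm(I_n/J_n)/n^d>0$.
\end{theorem}

\begin{proof}
The inequality $v(\I)\le v(\J)$ always holds.

(1) Theorem \ref{main} gives \eqref{T} and elements $g_n$ with $g_nI_n\subset J_n$ and $\omega(g_n)=o(n)$. Fix $v\in\V$. By Lemma \ref{izumi}(1), $v(g_n)=o(n)$. For $k,m\ge1$ we have $g_{km}I_k^m\subset J_{km}$, so
$$v(g_{km})+m\,v(I_k)\ge km\,v(\J).$$
Dividing by $km$ and letting $m\to\infty$ gives $v(I_k)/k\ge v(\J)$. Hence $v(\I)\ge v(\J)$.

(2) Apply Proposition \ref{multiplier} with $K_n=I_n$. Condition (i) holds because $v(\I)=v(\J)$. Condition (ii) holds because a power of $\mm$ multiplies $I_n$ into $J_n$, and no $P\in\PP$ contains $\mm$. By Lemma \ref{upper}(2), $\lm((I_n+\mm^{cn})/(J_n+\mm^{cn}))=o(n^d)$ for every $c$. We conclude by \eqref{seq} and \eqref{T}, as in the proof of Theorem \ref{main}.

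(3) Each $f\in I_n$ satisfies an equation $f^r+a_1f^{r-1}+\dots+a_r=0$ with $a_i\in J_{in}$. Hence $v(f)\ge\min_iv(a_i)/i\ge n\,v(\J)$.

For the last assertion take $J_n=\mm^n$ and $I_n=(\mm^n\hat R+\Nil(\hat R))\cap R$. These are filtrations, and \eqref{L} holds with $c=1$. We have $I_n\subset\ov{\mm^n\hat R}\cap R=\ov{\mm^n}$, so $\I$ is integral over $\J$. Also $R/I_n\cong\hat R/(\mm^n\hat R+\Nil(\hat R))$. By additivity of multiplicity,
$$d!\lim_{n\to\infty}\frac{\lm(I_n/J_n)}{n^d}=e(\mm\hat R;\hat R)-e\big(\mm\hat R;\hat R/\Nil(\hat R)\big)=e\big(\mm\hat R;\Nil(\hat R)\big).$$
This is positive because $\Nil(\hat R)$ has dimension $d$.
\end{proof}

A \emph{multigraded filtration} is a descending family $\{I_\n\}_{\n\in\NN^r}$ of ideals with $I_{\bf 0}=R$ and $I_\n I_{\n'}\subset I_{\n+\n'}$. The products $I_\n=I(1)_{n_1}\cdots I(r)_{n_r}$ of $r$ filtrations, which are the families treated in \cite[Theorem 2.5]{Sa}, are examples.

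\begin{corollary}\label{multi}
Suppose $\dim\Nil(\hat R)<d$; for instance, let $R$ be analytically unramified. Let $\{J_\n\}\subset\{I_\n\}$ be multigraded filtrations and fix $\n\in\ZZ_+^r$. Assume that the ideals $J_{m\n}\subset I_{m\n}$, $m\ge1$, have quotients of finite length and satisfy \eqref{T}.
\begin{enumerate}
\item If $\bigoplus_{\n'}I_{\n'}$ is integral over $\bigoplus_{\n'}J_{\n'}$, then $\lm(I_{m\n}/J_{m\n})=o(m^d)$.
\item Suppose the two families are the products of filtrations $\J(l)\subset\I(l)$, $1\le l\le r$, and that no $J(l)_1$ is contained in a member of $\PP$. Then $\lm(I_{m\n}/J_{m\n})=o(m^d)$ if and only if $v(\I(l))=v(\J(l))$ for all $l$ and all $v\in\V$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Taking homogeneous components of equations of integral dependence shows that $\{I_{m\n}\}_m$ is integral over $\{J_{m\n}\}_m$. Apply Theorem \ref{valuative}.

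(2) The numbers $v(\I(l))\le v(\J(l))$ are finite, and by Fekete's lemma the infima defining them are limits. So $v$ takes the values $\sum_ln_lv(\I(l))$ and $\sum_ln_lv(\J(l))$ on $\{I_{m\n}\}_m$ and $\{J_{m\n}\}_m$. These sums agree if and only if they agree term by term. Apply Theorem \ref{valuative}.
\end{proof}

Condition \eqref{T} cannot be omitted from any of these results, even in a regular ring. For a related example concerning epsilon multiplicities, see \cite[Example 6.2]{CS}.

\begin{example}\label{tail}
Let $R=k[[x,y,z]]$, where $k$ is a field. For $n\ge1$ put
$$I_n=x^{n+1}(y,z)^{n^3}+(x^{n+2}),\qquad J_n=x^{n+1}(y,z)^{n^3+1}+(x^{n+2}).$$
For $m,n\ge1$ we have $I_{n+1}\subset J_n$ and $I_mI_n\subset(x^{m+n+2})\subset J_{m+n}$. So $\J\subset\I$ are filtrations and $\I$ is integral over $\J$. Moreover $J_n:I_n=\mm$. Nevertheless $\lm(I_n/J_n)=n^3+1$. In particular, \eqref{L} cannot be weakened to $\mm^{cn}I_n\subset J_n$.

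The bigraded filtrations $\{J_{n_1+n_2}\}\subset\{I_{n_1+n_2}\}$ show that \cite[Question 2.8(1)]{Sa}, which has no tail assumption, has a negative answer as posed. Corollary \ref{multi}(1) is the corrected statement.
\end{example}

\begin{example}\label{bigraded}
It is asked in \cite[Question 2.8(2)]{Sa} whether, for Noetherian multigraded filtrations, vanishing along one fixed ray implies integrality. It does not. In $k[[x]]$ take $I_{(a,b)}=(x^{a+b})$ and $J_{(a,b)}=(x^{\max\{a+b,\,2a\}})$. Both algebras are generated in degrees $(1,0)$, $(1,1)$ and $(0,1)$, and $I_{(m,m)}=J_{(m,m)}$ for all $m$. But $x\in I_{(1,0)}$ is not integral over the second algebra, since $J_{(j,0)}=(x^{2j})$.
\end{example}

\section{The colength of the conductor}

In this section we show that for graded families the constant $2^{\mu(\mm)}$ of Theorem \ref{effective}(1) can be replaced asymptotically by $1$. We start with an exact inequality involving integral closure.

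\begin{lemma}\label{content}
If $J\subset I$ are ideals of $R$ with $\lm(I/J)<\infty$, then $\lm(R/(\ov J:I))\le\lm(I/J)$.
\end{lemma}

\begin{proof}
Write $I=(f_0,\dots,f_s)$. Put $f=\sum f_iX^i$ and $\fa=JR(X):f$. Multiplication by $f$ embeds $R(X)/\fa$ in $IR(X)/JR(X)$. So it suffices to prove that $\fa\subset(\ov J:I)R(X)$.

Let $a\in\fa$ be a polynomial. Then $uaf\in JR[X]$ for some $u\in R[X]$ having a unit coefficient. Let $A\subset R$ be the ideal generated by the coefficients of $a$. For every homomorphism from $R$ to a valuation ring $V$, Gauss' lemma shows that $AIV$ is generated by the coefficients of $uaf$. Hence $AIV\subset JV$. The valuative criterion \cite[Section 6.8]{HS} gives $AI\subset\ov J$, as required.
\end{proof}

\begin{theorem}\label{sharp}
Suppose $\dim\Nil(\hat R)<d$. Let $\J$ be a graded family and let $I_n\supset J_n$ be ideals satisfying \eqref{L}. Then
$$\lm(R/(J_n:I_n))\le\lm(I_n/J_n)+o(n^d).$$
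\end{theorem}

\begin{proof}
Put $\fc_n=J_n:I_n$ and $\fb_n=\ov{J_n}:I_n$. With $c$ as in \eqref{L}, we have $\mm^{cn}\subset\fc_n\subset\fb_n$. The ideals $K_n=\ov{J_n}$ satisfy conditions (i) and (ii) of Proposition \ref{multiplier}. So there are $g_n$ with $\omega(g_n)=o(n)$ and $g_n\ov{J_n}\subset J_n+\mm^{cn}$. By \eqref{L},
$$g_n\fb_nI_n\subset(J_n+\mm^{cn})\cap I_n=J_n ,$$
that is, $g_n\fb_n\subset\fc_n$. Lemma \ref{upper}(2), with $N=cn$, gives $\lm(\fb_n/\fc_n)=o(n^d)$. Lemma \ref{content} gives $\lm(R/\fb_n)\le\lm(I_n/J_n)$. Adding the two estimates proves the theorem.
\end{proof}

Taking $I_n=R$ and $J_n=\mm^n$ shows that the constant $1$ is optimal. The last example shows that $\J$ must be a graded family. It is built from the well-known four commuting $4\times4$ matrices that generate an algebra of dimension five (see \cite{Be}).

\begin{example}\label{schur}
Let $R=k[[x,y,z,w]]$. Let $M$ be the module with $k$-basis $e_1,e_2,u_1,u_2$ and action
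$$xe_1=ze_2=u_1,\qquad ye_1=we_2=u_2,$$
all other products of a variable and a basis element being zero. Then $\lm(M)=4$, while $\ann M=\mm^2$ has colength $5$. For $I=(x^2,y^2)$ we have $I/\mm^2I\cong(R/\mm^2)^2$. Hence $M\cong I/J$ for some ideal $J\subset I$. By the Artin--Rees lemma, $I\cap\mm^N\subset J$ for some $N$.

Let $I_n$ and $J_n$ be the extensions of $I$ and $J$ under the endomorphism of $R$ that raises each variable to its $n$th power. This map is free of rank $n^4$, so extension preserves intersections and colon ideals and multiplies lengths by $n^4$. The extension of $\mm^N$ contains $\mm^{(N+4)n}$, so \eqref{L} holds. But
$$\lm(R/(J_n:I_n))=5n^4\qquad\text{and}\qquad\lm(I_n/J_n)=4n^4 .$$
\end{example}

\end{document}
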